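# Sharp Hardy and Sobolev inequalities for the fractional variation: Extremality and symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal constant and all extremals in the $L^1$ Hardy inequality for the Riesz fractional gradient, for every order $\alpha\in(0,1)$ and every dimension $d\ge3$. The extremals are the multiples of $(-\Delta)^{(1-\alpha)/2}\mathbf 1_{B_r(0)}$. They change sign, and the constant is strictly larger than the one known for nonnegative functions. In the plane the same result holds for $\alpha$ close to $1$, but for small $\alpha$ the radial symmetry is broken. For the $L^1$ Sobolev inequality of Schikorra, Spector and Van Schaftingen, we prove existence and regularity of extremals for all $\alpha$ and $d\geq 2$, and we identify the optimal constant and all extremals for $\alpha$ close to $1$.

## 1. Introduction

The classical Hardy and Sobolev inequalities for functions of bounded variation have explicit optimal constants, and indicator functions of balls are extremal in both. Their counterparts for the Riesz fractional gradient are known to hold, but to our knowledge their optimal constants have not been determined for any $\alpha\in(0,1)$. We first recall these inequalities and the geometry behind them.

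**Fractional gradients and BV functions.** Let $d\ge2$ and $\alpha\in(0,1)$. With $I_{1-\alpha}$ the Riesz potential, the fractional gradient and divergence are $D^\alpha=DI_{1-\alpha}$ and $\operatorname{div}^\alpha=I_{1-\alpha}\operatorname{div}$. Following Comi and Stefani [6], $\mathrm{BV}^\alpha(\mathbb R^d)$ consists of the $u\in L^1(\mathbb R^d)$ for which
$$\mathrm{TV}_\alpha(u):=\sup\Big\{\int u\operatorname{div}^\alpha\varphi\,dx\ \Big|\ \varphi\in C_c^\infty(\mathbb R^d;\mathbb R^d),\ |\varphi|\le1\Big\}<\infty .$$
We study the smallest constants $H_{d,\alpha}$ and $S_{d,\alpha}$ such that, for all $u\in\mathrm{BV}^\alpha(\mathbb R^d)$,
$$\int_{\mathbb R^d}\frac{|u(x)|}{|x|^\alpha}\,dx\le H_{d,\alpha}\,\mathrm{TV}_\alpha(u),\tag{1.1}$$
$$\|u\|_{L^{d/(d-\alpha)}(\mathbb R^d)}\le S_{d,\alpha}\,\mathrm{TV}_\alpha(u).\tag{1.2}$$
Inequality (1.2) is due to Schikorra, Spector and Van Schaftingen [16]. Shieh and Spector [17] proved (1.1) for nonnegative $u$, with the optimal constant in that class, and asked whether the sign condition can be removed. Spector [18] showed that it can, with a non-sharp constant; see also [7].

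For the Gagliardo seminorm, the sharp inequalities were obtained by Frank and Seiringer [12]. In that setting one may replace $u$ by $|u|$ and then symmetrize. Neither step is available for $\mathrm{TV}_\alpha$: the chain rule fails [7], and so does the Pólya–Szegő inequality, as Stefani recently showed [19].

**Geometry of the fractional total variation ball: extremality and symmetry.** Carioni, Del Grande, Iglesias and Schönberger [3, Section 4.3] proved that the extreme points of $\{\mathrm{TV}_\alpha\le1\}$ are exactly the functions
$$\pm\frac{u_E}{\mathrm P(E)},\qquad u_E:=(-\Delta)^{\frac{1-\alpha}2}\mathbf 1_E,\tag{1.3}$$
where $E$ has finite positive measure and is *simple*, that is, of finite perimeter, indecomposable and without holes [2]. This turns (1.1) and (1.2) into the problem of maximizing a nonlocal quantity at fixed perimeter.

The closest problem of this kind is Maz'ya's question whether balls maximize the Gagliardo perimeter at fixed perimeter. It was answered in 2026 in the plane [11, 15] and in $\mathbb R^3$ [9]. The proofs in [9, 15] slice sets along straight lines. For (1.1) we integrate along logarithmic spirals instead. A spiral crosses each centered sphere at most once, so nothing is lost for centered balls.

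Estimating a nonlocal form by summing over a chosen family of paths is the idea of the canonical path method [8]. The cylindrical coordinates we use are standard for weighted inequalities, see [4].

**Roadmap of the paper and main results.** In Section 2 we reduce both inequalities to sets, by a coarea argument as in [18] and [3], and show that every extremal is a multiple of one of the functions (1.3).

Section 3 contains the main result, Theorem 3.5. For every $d\ge3$ and every $\alpha\in(0,1)$,
$$H_{d,\alpha}=H^\circ_{d,\alpha}:=\frac{\mu}{d-1}\int_0^1(r^{-\alpha}+1)(1-r^{d-1})\int_{\mathbb S^{d-1}}\frac{d\omega}{|e_1-r\omega|^{d+1-\alpha}}\,dr,\tag{1.4}$$
where $\mu$ is the constant in (2.1). Equality holds in (1.1) exactly for $u=c\,u_{B_r(0)}$. The restriction on the dimension cannot be removed: Theorem 3.7 shows that for $d=2$ the same conclusion holds when $\alpha$ is close to $1$, while
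$$H_{2,\alpha}>H^\circ_{2,\alpha}\qquad\text{when $\alpha$ is small.}$$

In Section 4 we turn to (1.2). For all $d$ and $\alpha$, the constant is attained, and the fractional gradient of every extremal is concentrated on a compact hypersurface that is $C^{1,\gamma}$ outside a small singular set (Theorem 4.2). For $\alpha$ close to $1$, depending on $d$, we obtain
$$S_{d,\alpha}=\frac{\|u_B\|_{L^{d/(d-\alpha)}}}{\mathrm P(B)},\tag{1.5}$$
and the extremals come exactly from balls (Theorem 4.4). This part follows the strategy of [5, 10], combining regularity theory with Fuglede's estimate [13]. We do not prove (1.5) for all $\alpha$.

**Summary of the notations.**

- $s:=1-\alpha$, $\ p:=d/(d-\alpha)\in(1,2)$, $\ p':=d/\alpha$ and $\sigma:=sp\in(0,1)$.
- $B_r(x)$ is an open ball, $B_r:=B_r(0)$ and $B:=B_1$.
- $\mathrm P(E)$, $\partial^*E$ and $\nu_E$ are the perimeter, reduced boundary and unit normal.
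- $\mathcal E$ is the class of sets with $0<|E|<\infty$ and $\mathrm P(E)<\infty$, identified up to null sets.
- $\langle f\rangle$ is the mean of $f$ over a sphere or over $SO(d)$.
- $c$ and $C$ are positive constants. Unless stated otherwise they depend on $d$ and $\alpha$, and **only on $d$ when $s\le1/4$**.

## 2. Extremality and the reduction to sets

We first collect some estimates for $u_E$, and then use them to pass from functions to sets.

### 2.1 The fractional Laplacian of a set

For $E\in\mathcal E$ and almost every $x$,
$$u_E(x)=\mu\int_{\mathbb R^d}\frac{\mathbf 1_E(x)-\mathbf 1_E(y)}{|x-y|^{d+s}}\,dy,\qquad \mu:=\frac{s\,2^{s-1}\,\Gamma(\frac{d+s}2)}{\pi^{d/2}\,\Gamma(1-\frac s2)}.\tag{2.1}$$
Thus $u_E>0$ on $E$ and $u_E<0$ on $E^c$. We use the following facts from [6, Theorem 3.9 and Lemma 3.28]; see also [3, Section 4.1].

- $\mathrm{BV}^\alpha(\mathbb R^d)\subset L^p(\mathbb R^d)$, and $D(I_su)=D^\alpha u$ for $u\in\mathrm{BV}^\alpha(\mathbb R^d)$.
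- $u_E\in\mathrm{BV}^\alpha(\mathbb R^d)$, with $I_su_E=\mathbf 1_E$ and $\mathrm{TV}_\alpha(u_E)=\mathrm P(E)$.

Moreover, $I_s:L^p\to L^{d/(d-1)}$ is bounded and injective.

Set $\kappa:=\mu\,\mathrm P(B)/s$, so that $\kappa=1+O(s)$, and let $m(x,r)\in[0,1]$ be the mean of $|\mathbf 1_E(x)-\mathbf 1_E(x+r\omega)|$ over $\omega\in\mathbb S^{d-1}$. Then
$$|u_E(x)|=\kappa\int_0^\infty m(x,r)\,s\,r^{-1-s}\,dr.\tag{2.2}$$
In particular,
$$\kappa\,(\operatorname{diam}E)^{-s}\le u_E(x)\le\kappa\operatorname{dist}(x,E^c)^{-s}\qquad\text{for }x\in E.\tag{2.3}$$

**Lemma 2.1.** *Let $E\in\mathcal E$.*

*(i) $\|u_E\|_p\le C|E|^{\alpha(d-1)/d}\,\mathrm P(E)^s\le C\,\mathrm P(E)$.*

*(ii) $\int_{B_r(x)}|u_E|^p\le C\big(r^{d(1-\sigma)}\,\mathrm P(E;B_{2r}(x))^\sigma+r^{d-\sigma}\big)$ for all $x$ and $r$.*

*(iii) If $E\subset B_r(x)$ and $R\ge2r$, then $\|u_E\|_{L^p(B_R(x)^c)}\le C|E|/R$.*

*(iv) If $s\le1/4$, $|E|=|B|$ and $\mathrm P(E)\le M$, then $\int_E|u_E|^p\le|B|+C_Ms$ and $\int_{E^c}|u_E|^p\le C_Ms$, with $C_M$ depending only on $d$ and $M$.*

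*Proof.* For $0\le f\le1$, the bathtub principle gives $(\int_0^\infty f\,dt)^p\le\int_0^\infty f\,p\,t^{p-1}dt$. With $t=r^{-s}$ in (2.2), this yields
$$|u_E(x)|^p\le\kappa^p\int_0^\infty m(x,r)\,\sigma r^{-1-\sigma}dr.\tag{2.4}$$
We also use
$$\int_0^\infty\min\{a,br\}\,\sigma r^{-1-\sigma}dr=\frac{a^{1-\sigma}b^\sigma}{1-\sigma}.$$

Part (i) follows from $\int m(x,r)\,dx\le\min\{2|E|,r\mathrm P(E)\}$, the identity $(1-\sigma)/p=\alpha(d-1)/d$ and the isoperimetric inequality.

For (ii), the integral of $m(\cdot,\varrho)$ over $B_r(x)$ is at most $|B_r|$ for all $\varrho$, and at most $\varrho\,\mathrm P(E;B_{2r}(x))$ for $\varrho\le r$.

For (iii), we have $|u_E(z)|\le C|E|\,|z-x|^{-d-s}$ outside $B_R(x)$. Since $(d+s)p-d=p$, the $L^p$ norm of $|z|^{-d-s}$ on $B_R^c$ is at most $C/R$.

In (iv), the first bound follows from $\int_Em(x,r)\,dx\le\min\{|B|,rM\}$. For the second, split (2.2) at $r=1$. Arguing as for (2.4), the $p$-th power of the part with $r<1$ has integral at most $\kappa^pM\sigma/(1-\sigma)$. On $E^c$ the other part equals $\mu\,\mathbf 1_E*(|\cdot|^{-d-s}\mathbf 1_{B^c})$, whose $L^p$ norm is at most $Cs$. ∎

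### 2.2 Extremals and extreme points

Let $X$ be $L^p(\mathbb R^d)$ or $L^1(\mathbb R^d;|x|^{-\alpha}dx)$, and define
$$C_X:=\sup_{E\in\mathcal E}\frac{\|u_E\|_X}{\mathrm P(E)}.$$
We call $E$ *optimal* if it attains this supremum.

**Proposition 2.2.** *Assume $C_X<\infty$. Then $C_X$ is the optimal constant in $\|u\|_X\le C_X\mathrm{TV}_\alpha(u)$. A function $u\neq0$ gives equality if and only if $u=c\,u_E$ with $c\ne0$ and $E$ optimal. Every optimal set is simple.*

*Proof.* Let $v:=I_su\in L^{d/(d-1)}$. Set $E_t:=\{v>t\}$ for $t>0$ and $E_t:=\{v<t\}$ for $t<0$. These sets have finite measure, and the coarea formula gives $\mathrm{TV}_\alpha(u)=\int\mathrm P(E_t)\,dt$.

By Lemma 2.1 (i), the integral $\int\operatorname{sgn}(t)\,u_{E_t}dt$ converges in $L^p$. Its image under $I_s$ is $v$, so it equals $u$. Therefore
$$\|u\|_X\le\Big\|\int|u_{E_t}|\,dt\Big\|_X\le\int\|u_{E_t}\|_X\,dt\le C_X\mathrm{TV}_\alpha(u).$$
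Testing with $u=u_E$ shows that $C_X$ is optimal, and that optimal sets give equality.

Conversely, suppose that equality holds. For almost every $t$ with $|E_t|>0$, the set $E_t$ is then optimal, and $\operatorname{sgn}(t)u_{E_t}$ has the same sign as $u$ almost everywhere. Hence $E_t=\{u>0\}$ if $t>0$, and $E_t=\{u<0\}$ if $t<0$. These two sets are complementary, so only one of them can have finite measure. It follows that $u=c\,u_E$ with $E$ optimal.

Finally, let $E$ be optimal and write $u_E/\mathrm P(E)=(u_1+u_2)/2$ with $\mathrm{TV}_\alpha(u_i)\le1$. Both $u_i$ must be extremals with $\mathrm{TV}_\alpha(u_i)=1$, and they must have the same sign almost everywhere. By the previous paragraph, $u_1=u_2$. So $u_E/\mathrm P(E)$ is an extreme point, and $E$ is simple by (1.3). ∎

## 3. The sharp Hardy inequality

In this section $X=L^1(\mathbb R^d;|x|^{-\alpha}dx)$. We bound $\|u_E\|_X$ by an anisotropic perimeter, with equality for centered balls, and then show that the anisotropy is largest in the radial direction.

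### 3.1 Integration along logarithmic spirals

Let $n:=d-1$. Write $\xi=(\tau,\zeta)\in\mathbb R\times\mathbb R^n$, $\phi:=|\zeta|$ and $e_0:=(1,0)$. For $\phi<\pi$ define
$$k(\xi):=\frac{\cosh(\alpha\tau/2)}{(2\cosh\tau-2\cos\phi)^{(d+s)/2}}\Big(\frac{\sin\phi}\phi\Big)^{n-1},\qquad A(\xi):=\frac{\sinh(n\tau/2)}{n\tau/2}\,k(\xi),\tag{3.1}$$
and set $k=A=0$ for $\phi\ge\pi$. We have $A\le C|\xi|^{-d-s}$ near the origin and $A\le Ce^{-s|\tau|}/|\tau|$ for $|\tau|\ge1$. Consequently,
$$Z(\eta):=\int_{\mathbb R^d}A(\xi)\,|\eta\cdot\xi|\,d\xi$$
is a norm on $\mathbb R^d$. It depends only on $|\eta|$ and $|\eta\cdot e_0|$. For $x\ne0$ we put $Z_x(\eta):=Z(O\eta)$, where $O$ is any rotation taking $x/|x|$ to $e_0$.

**Lemma 3.1.** *For every $d\ge2$ and $E\in\mathcal E$,*
$$\int_{\mathbb R^d}\frac{|u_E(x)|}{|x|^\alpha}\,dx\le\mu\int_{\partial^*E}Z_x(\nu_E)\,d\mathcal H^{d-1},\tag{3.2}$$
*with equality for $E=B_r$. Moreover, $\mu Z(e_0)=H^\circ_{d,\alpha}$.*

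*Proof.* Define
$$\mathcal I(v):=\iint\frac{|v(x)-v(y)|}{|x-y|^{d+s}}\,\frac{|x|^{-\alpha}+|y|^{-\alpha}}2\,dx\,dy .$$
By (2.1) and symmetry, the left side of (3.2) is $\mu\,\mathcal I(\mathbf 1_E)$.

We pass to the cylinder $M=\mathbb R\times\mathbb S^n$ by setting $V(t,\omega):=v(e^t\omega)$. The geodesics of $M$ correspond to logarithmic spirals, rays and circles. Let $x=e^t\omega$ and $y=e^{t+\tau}\omega'$, and let $\phi$ be the angle between $\omega$ and $\omega'$. With $\bar t:=t+\tau/2$, we have
$$|x-y|^2=e^{2\bar t}(2\cosh\tau-2\cos\phi),\qquad \frac{|x|^{-\alpha}+|y|^{-\alpha}}2=e^{-\alpha\bar t}\cosh\frac{\alpha\tau}2,$$
and $dx\,dy=e^{2d\bar t}\,dt\,d\tau\,d\omega\,d\omega'$.

Write $z=(t,\omega)$ and $(t+\tau,\omega')=\exp_z\xi$, with $\xi=(\tau,\zeta)\in T_zM$ and $|\zeta|=\phi<\pi$. The Jacobian of the exponential map is $(\sin\phi/\phi)^{n-1}$. Since $2d-\alpha-(d+s)=n$, we obtain
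$$\mathcal I(v)=\int_{TM}e^{n(t+\tau/2)}\,k(\xi)\,|V(\exp_z\xi)-V(z)|\,dz\,d\xi.\tag{3.3}$$

Suppose that $v$ is smooth, and let $\Phi_\lambda$ be the geodesic flow on $TM$. Viewing $dV$ as a function on $TM$, we have
$$|V(\exp_z\xi)-V(z)|\le\int_0^1|dV(\Phi_\lambda(z,\xi))|\,d\lambda .$$
The flow preserves $\tau$, $\phi$ and the measure $dz\,d\xi$, and it sends $t$ to $t+\lambda\tau$. Changing variables by $\Phi_\lambda$ gives
$$\mathcal I(v)\le\int_{TM}e^{nt}\Big(\int_0^1e^{n(\frac12-\lambda)\tau}d\lambda\Big)k(\xi)\,|\nabla V(z)\cdot\xi|\,dz\,d\xi=\int_Me^{nt}Z(\nabla V)\,dz .$$
The last integral equals $\int_{\mathbb R^d}Z_x(\nabla v)\,dx$.

Apply this to mollifications of $\mathbf 1_E$. On the left we use Fatou's lemma. On the right we use Reshetnyak's continuity theorem [1, Theorem 2.39] in $\mathbb R^d\setminus\{0\}$, noting that $|D\mathbf 1_E|(\{0\})=0$. This proves (3.2).

For $v=\mathbf 1_B$, the difference in (3.3) equals $1$ when $|\bar t|<|\tau|/2$ and vanishes for almost all other $\bar t$. Hence
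$$\mathcal I(\mathbf 1_B)=\mathrm P(B)\int k(\xi)\,\frac{2\sinh(n|\tau|/2)}n\,d\xi=\mathrm P(B)\,Z(e_0).$$
Other radii follow by scaling. The substitution $r=e^{-|\tau|}$ in the last integral gives $\mu Z(e_0)=H^\circ_{d,\alpha}$. ∎

In particular, $H^\circ_{d,\alpha}\le H_{d,\alpha}<\infty$. If $u$ is radial, so are the sets $E_t$ in the proof of Proposition 2.2. Thus $H^\circ_{d,\alpha}$ is the optimal constant among radial functions in every dimension.

**Lemma 3.2.** *Assume that*
$$Z(\eta)<Z(e_0)\quad\text{for every unit vector }\eta\ne\pm e_0.\tag{3.4}$$
*Then $H_{d,\alpha}=H^\circ_{d,\alpha}$, and the optimal sets are exactly the balls $B_r$.*

*Proof.* The value of the constant and the optimality of $B_r$ follow from Lemma 3.1 and Proposition 2.2. If $E$ is optimal, (3.2) and (3.4) force $\nu_E=\pm x/|x|$ almost everywhere on $\partial^*E$. Then $(x_i\partial_j-x_j\partial_i)\mathbf 1_E=0$ for all $i,j$, so $E$ is radial.

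A radial set of finite perimeter is a union of concentric shells, locally finite away from the origin, and possibly a centered ball. Since $E$ is simple, it is a centered ball. ∎

### 3.2 Extremals in dimension $d\ge3$

We verify (3.4) by showing that, on each sphere centered at the origin, $A$ increases with $|\tau|$. For $\tau>0$ and $0<\phi<\pi$, the product formulas for $\sinh$ and $\sin$ give
$$\ell(\tau):=\frac1\tau\frac d{d\tau}\log\frac{\sinh\tau}\tau=\sum_{j\ge1}\frac2{j^2\pi^2+\tau^2},$$
$$\tilde\ell(\phi):=-\frac1\phi\frac d{d\phi}\log\frac{\sin\phi}\phi=\sum_{j\ge1}\frac2{j^2\pi^2-\phi^2}.$$
In particular, $0<\ell(\tau)<\tilde\ell(\phi)$.

**Lemma 3.3.** *For $\tau>0$ and $0<\phi<\pi$,*
$$R(\tau,\phi):=\frac{\frac{\sinh\tau}\tau-\frac{\sin\phi}\phi}{\cosh\tau-\cos\phi}\le\frac{\ell(\tau)+\tilde\ell(\phi)}2 .$$

*Proof.* For $y>-1$, set
$$w(t):=\frac1{y+\cosh t},\qquad m_j(y):=\int_0^\infty w(t)^j\,dt,\qquad G:=\frac1{m_1}.$$
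Elementary integration gives $G(\cosh\tau)=\sinh\tau/\tau$ and $G(\cos\phi)=\sin\phi/\phi$. Differentiating these identities, we find $G'(\cosh\tau)=\ell(\tau)$ and $G'(\cos\phi)=\tilde\ell(\phi)$.

Since $m_j'=-jm_{j+1}$,
$$G'''=\frac6{m_1^4}\big(m_1^2m_4-2m_1m_2m_3+m_2^3\big)=\frac6{m_1^4}\int_0^\infty w^2(m_1w-m_2)^2\,dt\ge0 .$$
Thus $G'$ is convex. Its mean over $[\cos\phi,\cosh\tau]$, which is $R(\tau,\phi)$, is therefore at most the mean of its values at the endpoints. ∎

**Lemma 3.4.** *Let $d\ge3$. On each sphere $\{|\xi|=\varrho\}$, the function $A$ is nondecreasing in $|\tau|$, and strictly increasing where it is positive.*

*Proof.* Increasing $|\tau|$ on such a sphere decreases $\phi$, and $A=0$ for $\phi\ge\pi$. It therefore suffices to show that $(\tau^{-1}\partial_\tau-\phi^{-1}\partial_\phi)\log A>0$ for $\tau>0$ and $0<\phi<\pi$. By (3.1), this quantity equals
$$\frac\alpha{2\tau}\tanh\frac{\alpha\tau}2+\sum_{j\ge1}\frac2{(2j\pi/n)^2+\tau^2}+(n-1)\tilde\ell-\frac{d+s}2R .$$
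The first term is positive. Since $n\ge2$, the second is at least $\ell$, and
$$\ell+(n-1)\tilde\ell\ge\frac n2(\ell+\tilde\ell).$$
By Lemma 3.3, the whole expression is at least
$$\Big(\frac n2-\frac{d+s}4\Big)(\ell+\tilde\ell)=\frac{d-2-s}4(\ell+\tilde\ell)>0 .\qquad∎$$

**Theorem 3.5 (Sharp Hardy inequality).** *Let $d\ge3$ and $\alpha\in(0,1)$. For every $u\in\mathrm{BV}^\alpha(\mathbb R^d)$,*
$$\int_{\mathbb R^d}\frac{|u(x)|}{|x|^\alpha}\,dx\le H^\circ_{d,\alpha}\,\mathrm{TV}_\alpha(u),$$
*with $H^\circ_{d,\alpha}$ as in (1.4). Equality holds if and only if $u=c\,(-\Delta)^{\frac{1-\alpha}2}\mathbf 1_{B_r}$ for some $c\in\mathbb R$ and $r>0$.*

*Proof.* Let $\eta\ne\pm e_0$ be a unit vector, and let $O$ be the reflection exchanging $\eta$ and $e_0$. Then $\eta\cdot\xi=e_0\cdot O\xi$. Symmetrizing under $\xi\mapsto O\xi$ gives
$$Z(e_0)-Z(\eta)=\frac12\int\big(A(\xi)-A(O\xi)\big)\big(|e_0\cdot\xi|-|e_0\cdot O\xi|\big)\,d\xi .$$
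By Lemma 3.4 the integrand is nonnegative, and it is positive almost everywhere in $\{|\xi|<\pi\}$. So (3.4) holds, and Lemma 3.2 and Proposition 2.2 conclude the proof. ∎

**Remark 3.6.** (i) The constant is also optimal on $C_c^\infty(\mathbb R^d)$, by the strict approximation in [6, Theorem 3.8] and Fatou's lemma. It is not attained by any nonzero $u$ with $D^\alpha u\in L^1$.

(ii) Let $b>0$ be defined by $(-\Delta)^{s/2}|x|^{-\alpha}=b|x|^{-1}$. With $v=I_su$,
$$\int\frac u{|x|^\alpha}\,dx=b\int\frac v{|x|}\,dx\le\frac b{d-1}\,\mathrm{TV}_\alpha(u).$$
This is the inequality of [17] for $u\ge0$. It is an equality for $u=u_B$. Since $u_B$ changes sign, $H^\circ_{d,\alpha}>b/(d-1)$.

(iii) The argument also applies to the weight $|x|^{-a}$ when $d\geq3$ and $-s<a\le d-2-s$. In (3.1) one replaces $\alpha$ by $a$ in the factor $\cosh(\alpha\tau/2)$, and $n$ by $d-s-a\ge2$ in the factor involving $\sinh$. Lemma 3.4 is unchanged. For $a=0$ and $v\in C_c^1(\mathbb R^d)$ this gives
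$$|v|_{W^{s,1}}\le\frac{|\mathbf 1_B|_{W^{s,1}}}{\mathrm P(B)}\int|x|^{1-s}|\nabla v|\,dx,$$
with equality for radially nonincreasing $v$.

### 3.3 Symmetry and symmetry breaking in the plane

For $d=2$ the proof of Lemma 3.4 does not apply, and the conclusion of Theorem 3.5 depends on $\alpha$.

**Theorem 3.7.** *Let $d=2$. There are $0<\alpha_*\le\alpha^*<1$ with the following properties.*

*(i) For $\alpha>\alpha^*$, the conclusion of Theorem 3.5 holds.*

*(ii) For $\alpha<\alpha_*$, we have $H_{2,\alpha}>H^\circ_{2,\alpha}$. In particular, no nonzero radial function is extremal.*

*Proof.* (i) Let $s\le1/4$. Then $A\le C|\xi|^{-5/2}$ for $|\xi|\le2\pi$. For $|\tau|\ge1$ and $|\zeta|<\pi$, the function $A$ is comparable to $e^{-s|\tau|}/|\tau|$. Hence
$$Z(e_0)\ge\frac cs,\qquad\int A\,|\zeta|\,d\xi\le C\log\frac1s .$$

By symmetry it suffices to check (3.4) for $\eta=(\cos\beta,\sin\beta)$ with $0<\beta\le\pi/2$. Since $A$ is even in both variables,
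$$Z(\eta)=\cos\beta\,Z(e_0)+4\int_{\{\tau>0\}}A(\xi)\,(\eta\cdot\xi)_-\,d\xi .$$
If $\beta\le\pi/4$, the last integrand is supported in $\{|\xi|\le2\pi\}$, and polar coordinates bound its integral by $C(1-\cos\beta)$. If $\beta>\pi/4$, we use $(\eta\cdot\xi)_-\le|\zeta|$. In both cases,
$$Z(e_0)-Z(\eta)\ge(1-\cos\beta)\Big(\frac cs-C\log\frac1s\Big).$$
This is positive for small $s$, so Lemma 3.2 applies.

(ii) We compare the centered disc with an off-center ellipse. First, for every ellipse $E$ and every $z\in E$,
$$\lim_{\alpha\to0}\int|u_E(x)|\big(|x-z|^{-\alpha}-1\big)\,dx=-\frac2\pi\int_{\partial E}\log|x-z|\,d\mathcal H^1.\tag{3.5}$$
To see this, let $\delta(x):=\operatorname{dist}(x,\partial E)$. For fixed $\delta_0>0$, the region $\{\delta\ge\delta_0\}$ contributes $o(1)$ by dominated convergence.

Rescaling (2.1) by $\delta(x)$ shows that $\delta^s|u_E|$ converges, as $\delta\to0$, to the corresponding constant for a half-plane. The convergence is uniform for $s\in[1/2,1)$, and this constant tends to $1/\pi$ as $s\to1$. On each side of $\partial E$ we have $\alpha\int_0^{\delta_0}\delta^{-s}d\delta\to1$, while $\alpha^{-1}(|x-z|^{-\alpha}-1)\to-\log|x-z|$ uniformly near $\partial E$. Letting $\alpha\to0$ and then $\delta_0\to0$ proves (3.5). The same argument shows that $\alpha\|u_B\|_1$ stays bounded.

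Now identify $\mathbb R^2$ with $\mathbb C$. Let $E:=TB$ with $T:=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon})$, and let $z:=i/2$. The boundary of $E$ is parametrized by $x(\theta)=e^{i\theta}\cosh\varepsilon+e^{-i\theta}\sinh\varepsilon$, with speed
$$a(\theta):=|x'(\theta)|=|T^{-1}e^{i\theta}|=1-\varepsilon\cos2\theta+O(\varepsilon^2).$$
Thus $\mathrm P(E)=2\pi\langle a\rangle$. Moreover,
$$\|u_E\|_1=\mu\int\frac{|B\,\triangle\,(B+T^{-1}y)|}{|y|^{2+s}}\,dy=\|u_B\|_1\,\langle a^s\rangle .$$
Since $a^s\ge a-\alpha a\log a$ and $\langle a\log a\rangle=O(\varepsilon^2)$, it follows that
$$\frac{\|u_E\|_1}{\mathrm P(E)}\ge\frac{\|u_B\|_1}{\mathrm P(B)}-C_0\varepsilon^2,\tag{3.6}$$
with $C_0$ independent of small $\alpha$ and $\varepsilon$.

Next,
$$\log|x(\theta)-z|=\log|e^{i\theta}-z|+\varepsilon\operatorname{Re}\frac{e^{-i\theta}}{e^{i\theta}-z}+O(\varepsilon^2).$$
The first two terms have mean zero, and $\langle\cos2\theta\,\log|e^{i\theta}-z|\rangle=-\frac14\operatorname{Re}z^2$. Hence
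$$\frac1{\mathrm P(E)}\int_{\partial E}\log|x-z|\,d\mathcal H^1=-\frac\varepsilon{16}+O(\varepsilon^2).$$
For the disc with $z=0$, the right side of (3.5) vanishes. Combining this with (3.5) and (3.6), we obtain
$$\liminf_{\alpha\to0}\Big(\frac{\|u_{E-z}\|_X}{\mathrm P(E)}-H^\circ_{2,\alpha}\Big)\ge\frac\varepsilon{8\pi}-O(\varepsilon^2).$$
The right side is positive for a small fixed $\varepsilon>0$. ∎

## 4. Extremals for the Sobolev inequality

From now on $d\ge2$, $X=L^p(\mathbb R^d)$ and $S:=S_{d,\alpha}$. By Lemma 2.1 (i) and (2.3) for $E=B$, we have $c\le S\le C$.

### 4.1 Existence and regularity

We use the regularity theory of almost minimal boundaries [20]; see also [5]. Suppose that, for some $\Lambda,r_0>0$ and $\gamma\in(0,1/2)$,
$$\mathrm P(E;B_r(x))\le\mathrm P(F;B_r(x))+\Lambda r^{d-1+2\gamma}\quad\text{whenever }E\triangle F\Subset B_r(x),\ r\le r_0.\tag{4.1}$$
Then the following statements hold for a suitable representative of $E$.

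**(R1)** The reduced boundary is a $C^{1,\gamma}$ hypersurface. The set $\partial E\setminus\partial^*E$ is closed, has Hausdorff dimension at most $d-8$, and is empty for $d\le7$. Uniform volume density estimates hold on $\partial E$, so $E$ is bounded if $|E|<\infty$.

**(R2)** Let sets $E_j$ satisfy (4.1) with the same constants, and let $|E_j\triangle B|\to0$. Then for large $j$ we have $E_j=B^{h_j}$ with $\|h_j\|_{C^1}\to0$, where
$$B^h:=\{r\omega\mid\omega\in\mathbb S^{d-1},\ 0\le r<1+h(\omega)\}.$$

**Lemma 4.1.** *Let $E$ be optimal with $|E|=|B|$. Then $\mathrm P(E)\le C$, and (4.1) holds with $\Lambda=C$, $r_0=1/4$ and $\gamma=(1-\sigma)/4$.*

*Proof.* The perimeter bound follows from $S\,\mathrm P(E)=\|u_E\|_p\le C\,\mathrm P(E)^s$. Also $\|u_E\|_p\ge c$. Let
$$g:=|u_E|^{p-2}u_E/\|u_E\|_p^{p-1},$$
so that $\|g\|_{p'}=1$. For any set $F$ of finite measure and perimeter, $\int g\,u_F\le S\,\mathrm P(F)$, with equality for $F=E$. Therefore
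$$S\big(\mathrm P(E)-\mathrm P(F)\big)\le\int g\,(u_{E\setminus F}-u_{F\setminus E}).$$
Suppose that $E\triangle F\subset B_r(x)$ and $R\ge2r$. Splitting the integral at $\partial B_R(x)$ and using Lemma 2.1 (iii), we get
$$\mathrm P(E)-\mathrm P(F)\le\|g\|_{L^{p'}(B_R(x))}\big(\mathrm P(E\setminus F)+\mathrm P(F\setminus E)\big)+\frac{Cr^d}R.\tag{4.2}$$

By Lemma 2.1 (ii) and the perimeter bound, there is $R_0\in[c,1]$ such that $\|g\|_{L^{p'}(B_{R_0}(x))}\le1/2$ for every $x$. Take $R=R_0$ and $F=E\setminus B_r(x)$ in (4.2). For almost every $r\le R_0/2$, with $\mathfrak a:=\mathcal H^{d-1}(E\cap\partial B_r(x))$, this gives
$$\mathrm P(E;B_r(x))-\mathfrak a\le\tfrac12\big(\mathrm P(E;B_r(x))+\mathfrak a\big)+Cr^d .$$
Hence $\mathrm P(E;B_r(x))\le Cr^{d-1}$. This bound extends to all $r>0$ by monotonicity and because $\mathrm P(E)\le C$.

Inserting it into Lemma 2.1 (ii), and using $(d-\sigma)/p'=1-\sigma$, we find
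$$\|g\|_{L^{p'}(B_R(x))}\le CR^{1-\sigma}.$$
To prove (4.1), we may assume that $\mathrm P(F;B_r(x))\le\mathrm P(E;B_r(x))$. Then $\mathrm P(E\setminus F)+\mathrm P(F\setminus E)\le Cr^{d-1}$, and (4.2) with $R=\sqrt r$ gives (4.1). ∎

**Theorem 4.2.** *For every $d\ge2$ and $\alpha\in(0,1)$, the constant $S_{d,\alpha}$ is attained. Every nonzero extremal has the form $c\,u_E$, where $E$ is bounded and simple and has the regularity stated in (R1) with $\gamma=(1-\sigma)/4$.*

*Proof.* By Proposition 2.2 and Lemma 4.1, it remains to find an optimal set. Let $(E_j)$ be a maximizing sequence with $\mathrm P(E_j)=1$. By Lemma 2.1 (i) and the isoperimetric inequality, $c\le|E_j|\le C$.

Summing the Sobolev inequality over a grid of unit cubes $Q$ gives
$$|E_j|\le C\sup_Q|E_j\cap Q|^{1/d}\,\big(\mathrm P(E_j)+|E_j|\big).$$
After translating and passing to a subsequence, we may therefore assume that $E_j\to E\in\mathcal E$ locally in measure.

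Choose $R_j\to\infty$ so slowly that $|(E_j\triangle E)\cap B_{R_j+1}|\to0$. Then $|E_j\cap(B_{R_j+1}\setminus B_{R_j})|\to0$. So there are $r_j\in(R_j,R_j+1)$ such that $E_j':=E_j\cap B_{r_j}$ and $E_j'':=E_j\setminus B_{r_j}$ satisfy
$$\mathrm P(E_j')+\mathrm P(E_j'')\le1+o(1),\qquad|E_j'\triangle E|\to0 .$$
Lemma 2.1 (i), applied to $E_j'\setminus E$ and $E\setminus E_j'$, shows that $u_{E_j'}\to u_E$ in $L^p$. By lower semicontinuity of the perimeter,
$$S=\lim_j\|u_{E_j}\|_p\le\|u_E\|_p+S\limsup_j\mathrm P(E_j'')\le\|u_E\|_p+S\big(1-\mathrm P(E)\big).$$
Thus $E$ is optimal. ∎

### 4.2 Localization and optimality of balls

Fuglede [13] proved that, if $|B^h|=|B|$, the barycenter of $B^h$ is the origin, and $\|h\|_{C^1}$ is small depending on $d$, then
$$\mathrm P(B^h)-\mathrm P(B)\ge c\,\|h\|^2_{H^1(\mathbb S^{d-1})}.\tag{4.3}$$
We need a matching bound for the nonlocal term, with a constant that vanishes as $s\to0$.

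**Lemma 4.3.** *There is $\varepsilon_d>0$ such that, if $s\le1/4$, $\|h\|_{C^1}\le\varepsilon_d$ and $|B^h|=|B|$, then*
$$\big|\,\|u_{B^h}\|_p^p-\|u_B\|_p^p\,\big|\le Cs\,\|h\|_{H^1}^2 .$$

*Proof.* Fix $\chi\in C_c^\infty((1/2,3/2))$ with $\chi(1)=1$. For $t\in[0,1]$ define
$$Y(x):=\chi(|x|)\,h(x/|x|)\,x,\qquad\Psi_t:=\mathrm{id}+tY,\qquad J_t:=\det D\Psi_t .$$
For small $\varepsilon_d$ we have $|DY|\le1/2$, so $\Psi_t$ is a diffeomorphism and $\Psi_1(B)=B^h$. Put $K(x,y):=\mu\,|\mathbf 1_B(x)-\mathbf 1_B(y)|\,|x-y|^{-d-s}$. Changing variables in (2.1),
$$U_t(x):=|u_{\Psi_t(B)}(\Psi_tx)|=\int K(x,y)\,W_t(x,y)\,dy,$$
where
$$W_t(x,y):=\Big(\frac{|x-y|}{|\Psi_tx-\Psi_ty|}\Big)^{d+s}J_t(y).$$
We estimate the function
$$f(t):=\|u_{\Psi_t(B)}\|_p^p-|\Psi_t(B)|=\int(U_t^p-\mathbf 1_B)\,J_t\,dx .$$

*Step 1: the second derivative.* Let
$$a(x):=|DY(x)|,\qquad e(x,y):=a(y)+\frac{|Y(x)-Y(y)|}{|x-y|}.$$
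With dots denoting derivatives in $t$, we have
$$c\le W_t\le C,\quad|\dot W_t|\le Ce,\quad|\ddot W_t|\le Ce^2,\quad|\dot J_t|\le Ca,\quad|\ddot J_t|\le Ca^2 .$$
These bounds justify differentiation under the integral sign. They also show that $U_t$ is comparable to $U_0$ and, by Cauchy–Schwarz, that $\dot U_t^2\le CU_0\int Ke^2\,dy$. Hence
$$|\ddot f(t)|\le C\iint U_0(x)^{p-1}K(x,y)\,e(x,y)\big(e(x,y)+a(x)\big)\,dy\,dx+C\int|U_t^p-\mathbf 1_B|\,a^2\,dx.\tag{4.4}$$

The functions $U_0$ and $K$ are invariant under rotations, so we may average the remaining factors over $O\in SO(d)$. For every $x$ we have $\langle a(Ox)^2\rangle\le C\|h\|_{H^1}^2$. Writing $Y(x)-Y(y)$ as an integral along the segment, we also get $\langle e(Ox,Oy)^2\rangle\le C\|h\|_{H^1}^2$. If $x\in B$ and $|y|\ge2$, then $Y$ vanishes near $y$, and this last bound improves by a factor $|y|^{-2}$.

Therefore the first term in (4.4) is at most
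$$C\|h\|_{H^1}^2\Big(\int_{B^c}U_0^p\,dx+\int_BU_0(x)^{p-1}\int\frac{K(x,y)}{|y|}\,dy\,dx\Big).$$
The integral over $B^c$ is at most $Cs$ by Lemma 2.1 (iv). On $B$, put $\delta:=1-|x|$. Then $U_0^{p-1}\le C\delta^{-1/4}$ by (2.3), and $\int K|y|^{-1}dy\le Cs\,\delta^{-1/2}$ because $\mu\le Cs$. So the integral over $B$ is also at most $Cs$.

For the second term in (4.4), we use $U_t\le CU_0$ on $B^c$. On $B$, (2.3) gives $\kappa3^{-s}\le U_t\le\kappa(\delta/2)^{-s}$. Since $\sigma\le1/2$, it follows that
$$|U_t^p-1|\le Cs\,(1+|\log\delta|)\,\delta^{-1/2}.$$
Both majorants are radial, with integrals at most $Cs$. Averaging $a^2$ over rotations, we conclude that $|\ddot f(t)|\le Cs\|h\|_{H^1}^2$.

*Step 2: the first derivative.* The quantity $\dot f(0)$ is a continuous, rotation-invariant linear functional of $h$. It is therefore unchanged when $h$ is replaced by its mean. By scaling,
$$\dot f(0)=\langle h\rangle\big((d-\sigma)\|u_B\|_p^p-d|B|\big).$$
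The bracket is $O(s)$ by (2.3) and Lemma 2.1 (iv). The constraint $\langle(1+h)^d\rangle=1$ gives $|\langle h\rangle|\le C\|h\|_{L^2}^2$. Taylor's formula for $f(1)-f(0)$ finishes the proof. ∎

**Theorem 4.4 (Sharp Sobolev inequality).** *For every $d\ge2$ there is $\alpha_d\in(0,1)$ such that, for $\alpha\in(\alpha_d,1)$ and $u\in\mathrm{BV}^\alpha(\mathbb R^d)$,*
$$\|u\|_{L^{d/(d-\alpha)}}\le\frac{\|u_B\|_{L^{d/(d-\alpha)}}}{\mathrm P(B)}\,\mathrm{TV}_\alpha(u).$$
*Equality holds if and only if $u=c\,(-\Delta)^{\frac{1-\alpha}2}\mathbf 1_{B_r(x_0)}$ for some $c\in\mathbb R$, $r>0$ and $x_0\in\mathbb R^d$.*

*Proof.* By Theorem 4.2 and Proposition 2.2, it suffices to show that all optimal sets are balls when $s$ is small. Suppose instead that $s_j\to0$ and that $E_j$ is optimal for $s_j$, is not a ball, and satisfies $|E_j|=|B|$. Write $p_j$ for the corresponding exponent, and compute $u_{E_j}$ and $u_B$ with $s=s_j$. Optimality gives
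$$1\le\frac{\mathrm P(E_j)}{\mathrm P(B)}\le\frac{\|u_{E_j}\|_{p_j}}{\|u_B\|_{p_j}}.\tag{4.5}$$

The perimeters are bounded by Lemma 4.1. Hence Lemma 2.1 (iv) and (2.3) show that the right side of (4.5) tends to $1$. By the quantitative isoperimetric inequality [14], after translations we have $|E_j\triangle B|\to0$.

By Lemma 4.1, the sets $E_j$ satisfy (4.1) with common constants and $\gamma=1/8$. By (R2), their barycenters tend to the origin. Translating the barycenters to the origin and applying (R2) again, we obtain $E_j=B^{h_j}$ with $\|h_j\|_{C^1}\to0$. Now (4.3), (4.5) and Lemma 4.3 give
$$1+c\|h_j\|_{H^1}^2\le1+Cs_j\|h_j\|_{H^1}^2 .$$
For large $j$ this forces $h_j=0$, a contradiction. ∎

**Remark 4.5.** The threshold $\alpha_d$ comes from a compactness argument and is not explicit. Two questions remain open: whether Theorem 4.4 holds for all $\alpha\in(0,1)$, and what the value of $H_{2,\alpha}$ is for $\alpha\le\alpha^*$.
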